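\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Existence and Multiplicity of Bisphalerons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $SU(2)$ Yang--Mills--Higgs theory with a heavy Higgs doublet has the parity-breaking static solutions, called bisphalerons, that were found numerically in 1989. Their number grows at least logarithmically with the Higgs mass, and they have less energy than the Klinkhamer--Manton sphaleron. For infinite Higgs mass there are infinitely many. The proof combines explicit algebraic barriers for the sphaleron profile with an equivariant minimax argument.
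\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

At zero mixing angle, the bosonic part of the Weinberg--Salam model is an $SU(2)$ gauge theory with one Higgs doublet. We regard the doublet $\Phi$ as a quaternion and each $A_j$ as an imaginary quaternion, that is, a vector of $\R^3$. The static energy is
\[
 \mathcal E(A,\Phi)=\int_{\R^3}\Big\{\frac12\sum_{i<j}|F_{ij}|^2+2|D\Phi|^2+\frac{\mu^2}2(1-|\Phi|^2)^2\Big\}\dd x,
\]
where $D=\nabla+\frac12A$, $F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j$, and $\mu=m_H/m_W$ is the ratio of the Higgs and $W$ masses. We also allow $\mu=\infty$, which means that $|\Phi|=1$ and the last term is dropped. In the gauge $\Phi=1$ this is massive Yang--Mills theory.

The configuration space contains noncontractible loops through the vacuum. The energy barrier along them governs baryon number violation at high temperature \cite{Manton83,KM}; see \cite{Manton19} for a survey.

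Put $r=|x|$ and $\hat x=x/r$. Spherically symmetric fields in the radial gauge are described by two complex functions $\chi(r),\phi(r)$:
\begin{equation}\label{ansatz}
 A_j=\frac{\re\chi-1}{r}\,\hat x\times e_j-\frac{\im\chi}{r}\,(e_j-\hat x_j\hat x),
 \qquad \Phi=\re\phi+\hat x\im\phi .
\end{equation}
Then $\mathcal E=4\pi E$, where
\[
 E=\int_0^\infty\Big\{|\chi'|^2+\frac{(1-|\chi|^2)^2}{2r^2}+2r^2|\phi'|^2+|\chi\bar\phi-\phi|^2+\frac{\mu^2r^2}2(1-|\phi|^2)^2\Big\}\dd r .
\]
With $q=\frac12\mu^2r^2(1-|\phi|^2)$, the field equations on $\R^3\setminus\{0\}$ become (see \cite{AKY,MV})
\begin{gather}
 \chi''=-\frac{1-|\chi|^2}{r^2}\chi+|\phi|^2\chi-\phi^2,\qquad
 (r^2\phi')'=\frac{1+|\chi|^2}2\phi-\chi\bar\phi-q\phi,\label{ode}\\
 \im(\bar\chi\chi')+r^2\im(\bar\phi\phi')=0.\label{gauss}
\end{gather}
For $\mu=\infty$ we write $\phi=e^{i\theta}$, and the second equation in \eqref{ode} is replaced by $(r^2\theta')'=-\im(\chi e^{-2i\theta})$. The residual gauge group acts by $(\chi,\phi)\mapsto(e^{2is}\chi,e^{is}\phi)$. The mirror reflection $x\mapsto-x$ acts by complex conjugation.

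For every $\mu$ there is a distinguished real solution $(\chi,\phi)=(w,h)$, the \emph{sphaleron} \cite{DHN,KM}. It minimizes $E$ among real pairs with
\[
 w(0)=-1,\qquad w(\infty)=h(\infty)=1.
\]
Its existence and instability were established by Burzlaff \cite{Burzlaff}. We fix such a minimizer and denote its energy by $E_*$. Its Morse index as a critical point of $E$, that is, under spherically symmetric perturbations, is denoted by $\ind(\mu)$.

In 1989 Kunz and Brihaye \cite{KB} and Yaffe \cite{Yaffe} discovered numerically that the sphaleron acquires a second unstable direction at $\mu\approx12$. At the same value a pair of new solutions with lower energy appears, and further pairs follow as $\mu$ increases. At $\mu=\infty$ the computations show a sequence of solutions \cite{BK}, the first of which had been found in \cite{EKS}. These solutions are called bisphalerons. To our knowledge their existence has not been proved for any $\mu$.

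Here a \emph{bisphaleron} is a finite-energy solution of the form \eqref{ansatz} with three properties: it is smooth on $\R^3$ after a gauge transformation, it has $\Phi(0)\neq0$, and it is not gauge equivalent to its mirror image. Such a solution has lost the symmetry which makes the sphaleron a minimizer, and shooting for it involves three parameters. We obtain it instead from the unstable directions of the sphaleron. Let $B$ be the height of the barrier: the infimum of $\max E$ over the spherically symmetric paths homotopic to Manton's loop (see Section~\ref{s:proof}).

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(i)] Let $\mu<\infty$ and $\ind(\mu)\geq k+1$. Then there are $k$ mirror pairs of bisphalerons with $k$ distinct energies in $(0,E_*)$. This holds in particular if
\begin{equation}\label{thr}
 \mu\geq27\,e^{2\pi k/\sqrt7}.
\end{equation}
\item[(ii)] Let $4\leq\mu<\infty$ and $\ind(\mu)\geq2$, for instance $300\leq\mu<\infty$. Then $B<E_*$, and $B$ is the energy of a bisphaleron.
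\item[(iii)] For $\mu=\infty$ there are infinitely many gauge inequivalent bisphalerons with energy in $(0,E_*)$.
\end{enumerate}
\end{theorem}

Thus, for a heavy Higgs field, the sphaleron is not the top of the lowest barrier. Part (iii) gives infinitely many smooth static solutions of finite energy in massive Yang--Mills theory on $\R^3$. The explicit range \eqref{thr} comes from the following count.

\begin{theorem}\label{t:index}
If $k\geq1$ and \eqref{thr} holds, then $\ind(\mu)\geq k+1$. Moreover,
\[
 \ind(\mu)=\frac{\sqrt7}{2\pi}\log\mu+O(1)\qquad\text{as }\mu\to\infty .
\]
\end{theorem}

No formula for $(w,h)$ is known, and $h$ develops a core of width $1/\mu$. To prove Theorem~\ref{t:index} we follow the method that del Pino, Liu, Musso, Wei and Yang \cite{dPLMWY} introduced for Ginzburg--Landau vortices. The profile is trapped by algebraic barriers, which are then inserted into a scalar comparison form. Test functions bound the index from below, and vanishing conditions at finitely many points bound it from above. In our problem the barriers must be uniform in $\mu$, and the number of points is unbounded.

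We then convert negative directions into solutions by Clark's minimax scheme \cite{Clark}. Corlette and Wald \cite{CW} used a reflection symmetry and a singular solution of infinite index in a similar way, for harmonic maps between spheres. Index computations also lead to the nonradial Ginzburg--Landau solutions of \cite{CLWY}. The frequency $\sqrt7/2$ is that of the equator map \cite{JK}, and the use of a zero of $w$ to produce an unstable direction is familiar from \cite{VBLS}. The point that separates our minimax levels is that the value of the Higgs field at the origin is odd under the reflection and never vanishes on a solution below $E_*$.

Some parts of the numerical picture remain unproved. The bound $300$ is far from the computed threshold $12$. This loss occurs only in the linear estimate, because the first assertion of Theorem~\ref{t:main}(i) holds for every finite $\mu$. We do not show that the solutions lie on connected branches or that there are no others. We also make no claim at the physical value $\mu\approx1.56$, where computations find no bisphalerons \cite{MV}.

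Section~\ref{s:pre} sets up the variational problem, studies solutions near the origin and proves the barriers. Section~\ref{s:proof} counts negative directions and proves the two theorems.

\section{Explicit upper and lower bounds for \texorpdfstring{$w$ and $h$}{w and h}}\label{s:pre}

Unless stated otherwise, Lebesgue norms refer to $\dd r$ on $(0,\infty)$. A dot denotes differentiation in $t=\log r$. Let $\mathcal D$ be the Hilbert space of real functions $d$ with $rd'\in L^2$ and $d(\infty)=0$, and let $\mathcal H=\{b\in\mathcal D:rb\in L^2\}$. For $d\in\mathcal D$ and $a\in H^1_0=H^1_0((0,\infty);\C)$,
\begin{equation}\label{hardy}
 \|d\|_2\leq2\|rd'\|_2,\qquad |d(r)|\leq r^{-1/2}\|rd'\|_2,\qquad \|a/r\|_2\leq2\|a'\|_2 .
\end{equation}

We fix the residual gauge by $\phi(\infty)=1$. Finite energy forces $\chi(0)=e^{i\vartheta}$, and we keep $\vartheta\in\R$ as a coordinate. Let $\kappa$ be a smooth cutoff, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. For $\mu<\infty$ put
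\[
 X=\R\times H^1_0\times\mathcal H\times\mathcal D,\qquad
 \begin{aligned}\chi&=1+(e^{i\vartheta}-1)e^{-r}+a,\\ \phi&=1+b-\tfrac12\kappa d^2+id,\end{aligned}
\]
where $u=(\vartheta,a,b,d)\in X$. The quadratic correction is needed because the phase of $\phi$ may decay slowly; compare \cite{Gerard}. For $\mu=\infty$ put $X=\R\times H^1_0\times\mathcal D$, with the same $\chi$ and with $\phi=e^{i\theta}$, $\theta\in\mathcal D$.

The energy is invariant under two isometries of $X$. The first is the translation $\tau:\vartheta\mapsto\vartheta+2\pi$. The second is the reflection
\[
 \sigma:(\vartheta,\chi,\phi)\mapsto(2\pi-\vartheta,\bar\chi,\bar\phi),
\]
which is linear in the coordinate $\vartheta-\pi$. The zeros of $E$ are the vacua $\chi=\phi=1$, $\vartheta\in2\pi\mathbb Z$. The fixed set of $\sigma$ consists of the real pairs with $\vartheta=\pi$.

\begin{lemma}\label{l:ps}
The functional $E$ is $C^1$ on $X$, and smooth if $\mu<\infty$. It is weakly lower semicontinuous, and its sublevel sets are bounded modulo $\tau$. If $E(u_n)$ is bounded and $E'(u_n)\to0$, then a subsequence of $u_n$ converges modulo $\tau$.
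\end{lemma}

\begin{proof}
Let first $\mu<\infty$. Write $E=\|T\|_2^2$, where
\[
 T=\Big(\chi',\ \frac{1-|\chi|^2}{\sqrt2\,r},\ \sqrt2\,r\phi',\ \chi\bar\phi-\phi,\ \frac{\mu r}{\sqrt2}(1-|\phi|^2)\Big).
\]
We have
\begin{equation}\label{ids}
 \chi\bar\phi-\phi=(\chi-1)\bar\phi-2id,\qquad
 1-|\phi|^2=-2b-(1-\kappa)d^2-(b-\tfrac12\kappa d^2)^2 .
\end{equation}
By \eqref{hardy}, $T$ is a continuous $L^2$-valued polynomial in $(a,b,d)$ which depends smoothly on $\vartheta$. A bound on $E$ controls $\chi'$ in $L^2$, and it controls $d$ and then $b$ in $\mathcal D$. Hence $b$ and $d$ are uniformly small beyond some radius $R$. The identities \eqref{ids} then control $\chi-1$ and $rb$ in $L^2(R,\infty)$. This proves boundedness.

Now let $u_n=u+v_n$ with $v_n\rightharpoonup0$, and denote the function components of $v_n$ by $a_n,b_n,d_n$. Then $a_n\to0$ uniformly on bounded intervals, and $b_n,d_n\to0$ uniformly on $[\delta,\infty)$ for each $\delta>0$. Moreover $rb_n^2$ and $rd_n^2$ are uniformly bounded. Up to conjugations, the terms of $T$ of degree at least two are
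\[
 r(\kappa d^2)',\ \ e^{-r}\kappa d^2,\ \ \kappa ad^2,\ \ r\kappa bd^2,\ \ r\kappa^2d^4;\qquad
 a^2/r,\ \ ab,\ \ ad;\qquad r(1-\kappa)d^2,\ \ rb^2 .
\]
Each of them tends to zero in $L^2$ if two of its factors are taken from $v_n$ and the others stay bounded in $X$. In the first group one of these factors is $d_n$, which tends to zero uniformly on the support of $\kappa$. In the second group, split the integral at a large radius and use \eqref{hardy}. In the third, use dominated convergence on $(0,2)$ and the bound $\|b_n\|_{L^\infty(2,\infty)}\|rb_n\|_2$ elsewhere. Therefore, in $L^2$,
\[
 T(u_n)=T(u)+DT(u)v_n+o(1),\qquad DT(u_n)v_n=DT(u)v_n+o(1).
\]
This gives lower semicontinuity, and also $E'(u_n)v_n=2\|DT(u)v_n\|_2^2+o(1)$.

If $E'(u_n)\to0$, it follows that $DT(u)v_n\to0$. The first and third components give $a_n'\to0$ in $L^2$ and $d_n,b_n\to0$ in $\mathcal D$. Since $\phi(\infty)=1$, the fourth gives $a_n\to0$ in $L^2$, and the fifth gives $rb_n\to0$ in $L^2$. Thus $v_n\to0$.

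For $\mu=\infty$ take $T=(\chi',(1-|\chi|^2)/(\sqrt2r),\sqrt2r\theta',\chi-e^{2i\theta})$. Boundedness follows from \eqref{hardy}. The partial derivatives of $|\chi-e^{2i\theta}|^2$ are locally Lipschitz maps from $X$ to $L^2$, so $E$ is $C^1$. Along $u_n$, these derivatives and the integrand converge in $L^2(0,1)$ by dominated convergence. Hence this part of the energy is weakly continuous and contributes $o(1)$ to $E'(u_n)v_n$. On $(1,\infty)$ we have $\theta_n\to\theta$ uniformly, and the preceding argument applies.
\end{proof}

By Lemma~\ref{l:ps}, $E$ attains its minimum $E_*$ on the fixed set of $\sigma$. By symmetry, a minimizer $u_*=(\pi,w,h)$ is a critical point on $X$. After truncation we may assume $|w|\leq1$ and $0\leq h\leq1$, with $h\equiv1$ when $\mu=\infty$. Put
\[
 z=1-w,\qquad m=1+w .
\]
Then
\begin{equation}\label{prof}
 z''=\Big(h^2+\frac{wm}{r^2}\Big)z,\qquad (r^2h')'=\Big(\frac{z^2}2-q\Big)h,
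\end{equation}
the second equation being absent for $\mu=\infty$. These are linear equations for $z$ and $h$, so both functions are positive on $(0,\infty)$.

The next lemma describes all critical points below the sphaleron.

\begin{lemma}\label{l:crit}
Every critical point of $E$ on $X$ with $0<E<E_*$ is a bisphaleron. If $\mu<\infty$, the function
\[
 \mathfrak a(u)=\lim_{r\to0}\re\big(e^{-i\vartheta/2}\phi(r)\big)
\]
is well defined, continuous and nowhere zero on the set of critical points with $E<E_*$. It satisfies $\mathfrak a(\sigma u)=-\mathfrak a(u)$.
\end{lemma}

\begin{proof}
Variations supported in $(0,\infty)$ give \eqref{ode}. The variation $(2i\psi\chi,i\psi\phi)$ with $\psi\in C_c^\infty([0,\infty))$ is admissible, since $\vartheta$ is free, and it gives \eqref{gauss}.

In Steps 1--3 we replace $(\chi,\phi)$ by $(e^{-i\vartheta}\chi,e^{-i\vartheta/2}\phi)$, so that
\[
 \chi(0)=1,\qquad |\chi-1|\leq(E_*r)^{1/2}.
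\]
Write $\nu=\im\chi$ and $\phi=L+iK$. It is impossible that $\nu\equiv L\equiv0$. Indeed, in the original gauge $\chi$ and $\phi$ would then be real with $\chi(0)=-1$, which gives $E\geq E_*$.

\emph{Step 1: the origin, for $\mu<\infty$.}
By \eqref{ode}, $(|\phi|-1)_+$ is subharmonic in $\R^3\setminus\{0\}$. It is $O(r^{-1/2})$ at the origin and tends to zero at infinity, so $|\phi|\leq1$. The following estimates hold near $r=0$, with constants depending only on $\mu$.

We have $(r^2\phi')'=O(1)$. Since $\phi$ is bounded, this gives $\phi'=O(1/r)$. By \eqref{gauss}, $(\arg\chi)'=O(r)$, and so $\nu=O(r^2)$. The equations contain
\begin{align}
 \nu''&=\big(|\phi|^2-r^{-2}(1-|\chi|^2)\big)\nu-2KL,\label{nu}\\
 (r^2L')'&=\big(\tfrac12|\chi-1|^2-q\big)L-K\nu,\label{L}\\
 (r^2K')'&=\big(\tfrac12|\chi+1|^2-q\big)K-L\nu.\label{K}
\end{align}
The right side of \eqref{nu} is bounded, so $\nu'(0)=0$. The right side of \eqref{L} is $O(r)$, so $L'=O(1)$. Thus $\mathfrak a=L(0)$ exists and $|L(r)-\mathfrak a|\leq Cr$. Being a uniform limit of continuous functionals, $\mathfrak a$ is continuous. It is odd because $\sigma$ changes $e^{-i\vartheta/2}\phi$ into minus its conjugate.

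Suppose that $\mathfrak a=0$, and let $M(r)=\sup_{s\leq r}(|\nu(s)|/s+|L(s)|)$. For $s\leq r$, equations \eqref{nu} and \eqref{L} give
\[
 |\nu''(s)|\leq Cs^{-1/2}M(r),\qquad |(s^2L')'|\leq CsM(r).
\]
Integrating from zero, we find $M(r)\leq Cr^{1/2}M(r)$. Hence $\nu$ and $L$ vanish near zero, and therefore everywhere. This was excluded above, so $\mathfrak a\neq0$.

Finally, \eqref{K} reads $\ddot K+\dot K-2K=O(r^{1/2})$. Since $K$ is bounded, $K$ and $\dot K$ are $O(r^{1/2})$.

\emph{Step 2: the origin, for $\mu=\infty$.}
Since $(r^2\theta')'$ is bounded and $r\theta'\in L^2$, the function $\dot\theta$ is bounded. As before, $\nu=O(r^2)$ and $\nu'(0)=0$. Moreover,
\begin{equation}\label{pend}
 \ddot\theta+\dot\theta=\re\chi\,\sin2\theta-\nu\cos2\theta .
\end{equation}
The bounded function $\dot\theta^2+\cos2\theta$ has derivative $-2\dot\theta^2+O(r^{1/2})$. Hence $\dot\theta$ is square integrable near $t=-\infty$, and it tends to zero because $\ddot\theta$ is bounded. By \eqref{pend}, every limit point of $\theta$ modulo $2\pi$ is a zero of $\sin2\theta$. So $\theta$ converges to some $\theta_0\in\frac\pi2\mathbb Z$. Put $y=\theta-\theta_0$.

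If $\cos\theta_0=0$, then $\ddot y+\dot y+2y=o(1)y+O(|\nu|)$. Every nonzero solution of $\ddot y+\dot y+2y=0$ is unbounded as $t\to-\infty$. Variation of constants therefore gives
\[
 \sup_{s\leq r}|y|\leq C\sup_{s\leq r}|\nu|\qquad\text{for small }r.
\]
With $M(r)=\sup_{s\leq r}|\nu(s)|/s$, equation \eqref{nu} yields $M\leq Cr^{1/2}M$ again. So $\nu\equiv L\equiv0$, which is impossible.

Thus $\theta_0\in\pi\mathbb Z$, and $\ddot y+\dot y-(2+o(1))y=O(r^{1/2})$. Comparison with $Cr^{1/2}+\varepsilon r^{-1}$ gives $y=O(r^{1/2})$, and then $\dot y=O(r^{1/2})$.

\emph{Step 3: smoothness.}
In both cases $\Phi$ is continuous and nonzero at the origin. Near the origin we pass to the gauge in which $\Phi=\rho>0$. By Steps 1 and 2, in this gauge $|A|+|\nabla\rho|=O(r^{-1/2})$. The field equations become
\[
 D^*F+\rho^2A=0,\qquad \operatorname{div}(\rho^2A)=0,\qquad
 \Delta\rho=\tfrac14|A|^2\rho-\tfrac12\mu^2(1-\rho^2)\rho,
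\]
where the last one is replaced by $\rho=1$ if $\mu=\infty$. They hold across the origin in the sense of distributions, because $F\in L^2(\R^3)$ and a point has zero capacity.

Both $\operatorname{curl}A$ and $\operatorname{div}A=-2A\cdot\nabla\log\rho$ are locally square integrable. Thus $A\in H^1_{\rm loc}$, and then $\rho\in W^{2,3}_{\rm loc}$. The equations bound $|\Delta A|$ by a multiple of
\[
 |A||\nabla A|+|A|^3+|A|+|\nabla(A\cdot\nabla\log\rho)|\in L^{3/2}_{\rm loc}.
\]
Hence $\nabla A\in L^3_{\rm loc}$, and the usual $L^p$ bootstrap shows that $A$ and $\rho$ are smooth.

\emph{Step 4: parity.}
We return to the gauge $\phi(\infty)=1$. The imaginary part of the gauge invariant quaternion $\bar\Phi D_r\Phi$ is $\im(\bar\phi\phi')\hat x$. So a solution equivalent to its mirror image has $\im(\bar\phi\phi')\equiv0$, and $\phi$ is real for large $r$. Since $(r^2\im(\bar\phi\phi'))'=-\im(\chi\bar\phi^2)$, the same is true of $\chi$. By uniqueness for the ODE, both are real everywhere.

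As $E<E_*$, we must have $\chi(0)=1$. Then $f=1-\chi$ lies in $H^1_0$, and testing the equation with $f$ gives
\[
 \int_0^\infty\Big\{f'^2+\frac{\chi(1+\chi)}{r^2}f^2+\phi^2f^2\Big\}\dd r=0 .
\]
Since $\chi(1+\chi)\geq-\frac14$, Hardy's inequality shows that $f=0$ for large $r$. Hence $\chi\equiv1$.

For $\mu=\infty$ this is the vacuum. For $\mu<\infty$, the function $\phi'^2-\frac14\mu^2(1-\phi^2)^2$ has derivative $-4\phi'^2/r$. It is nonpositive at $r=0$ and tends to zero at infinity, so $\phi\equiv1$. In both cases $E=0$, contrary to the assumption.
\end{proof}

We now trap the sphaleron profile. Define
\[
 g(r)=\frac{\mu r}{\sqrt{\mu^2r^2+10}},\qquad \bar w(r)=1-2\Big(1-\frac r{\sqrt3}\Big)_+^2 .
\]
Note that $\bar w$ does not depend on $\mu$.

\begin{proposition}\label{p:bar}
For $\mu<\infty$ we have $g\leq h\leq1$. For $\mu\leq\infty$ we have $-1\leq w<\bar w$ on $(0,\infty)$. In particular $m\leq4r/\sqrt3$.
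\end{proposition}

\begin{proof}
For the first bound we use the ratio argument of \cite[Lemma~2.2]{dPLMWY}. Direct substitution gives
\[
 \frac{(r^2g')'}g=2-\frac{\mu^2r^2}2(1-g^2)+3g^4 .
\]
Since $z\leq2$, it follows from \eqref{prof} that
\[
 \big(r^2(gh'-hg')\big)'<\tfrac12\mu^2r^2gh\,(h^2-g^2).
\]
Consider a component of $\{h<g\}$. The Wronskian $r^2(gh'-hg')$ is nonpositive at its left endpoint; if that endpoint is the origin, the Wronskian tends to zero there because $h$ is bounded. It decreases strictly along the component, and hence so does $h/g$. Thus $h/g$ can neither return to $1$ nor tend to $1$ at infinity. So there is no such component.

For the second bound, note first that $\ddot m-\dot m-2m=O(m^2+r^2)$ and $m=O(r^{1/2})$ near zero. Two applications of variation of constants give $m=O(r)$ and then $m=O(r^2|\log r|)$.

For $0<R\leq\sqrt3$ put $v=1-r/R$, $z_R=2v_+^2$ and $w_R=1-z_R$. On $(0,R)$,
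\[
 R^2\Big(\frac{z_R''}{z_R}-1-\frac{w_R(1+w_R)}{r^2}\Big)
 =\frac2{v^2}-R^2-\frac{2(1-2v^2)(1+v)}{1-v}\geq\frac{P(v)}{v^2(1-v)},
\]
where $P(v)=4v^5+4v^4+v^3-5v^2-2v+2$. With $s=v-\frac58$,
\[
 P=s^2\Big(4v^3+9v^2+\frac{171}{16}v+\frac{155}{32}\Big)-\frac{123}{1024}s+\frac{269}{8192}
 \geq4s^2-\frac{|s|}8+\frac1{32}>0 .
\]
Suppose that $z\geq z_R$ with equality at some $r>0$. Then $r<R$ because $z>0$, and $z''\geq z_R''$ at that point. But \eqref{prof}, $h\leq1$ and $P>0$ give $z''<z_R''$ there. So $z\geq z_R$ implies $z>z_R$ on $(0,\infty)$.

Now $1+w_R\geq2r/R$ on $(0,R)$, while $m=o(r)$ at the origin. Hence $z>z_R$ everywhere if $R$ is small, and $z>z_R$ on a fixed interval $(0,\delta)$ for every $R\leq\sqrt3$. The set of $R\in(0,\sqrt3\,]$ for which $z>z_R$ is therefore nonempty, open and closed. It contains $\sqrt3$, as claimed.
\end{proof}

\section{Morse index and existence of bisphalerons}\label{s:proof}

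For $\mu<\infty$, the Hessian $E''(u_*)$ splits according to the eigenspaces of $\sigma$. It is nonnegative on real variations, because $u_*$ is a minimizer. All negative directions can therefore be chosen odd under $\sigma$. We count them first and then pass to the nonlinear problem. Throughout,
\[
 \omega=\frac{\sqrt7}2 .
\]

The simplest odd variations rotate the two phases. If $\alpha,\xi$ are real Lipschitz functions with bounded support, and $\vartheta=\pi+\alpha(0)$, then
\begin{equation}\label{exact}
 E(we^{i\alpha},he^{i\xi})=E_*+\int_0^\infty\big\{w^2\alpha'^2+2r^2h^2\xi'^2+2h^2w\big(1-\cos(\alpha-2\xi)\big)\big\}\dd r .
\end{equation}
The quadratic part is
\begin{equation}\label{Q}
 Q[\alpha,\xi]=\int_0^\infty\big\{w^2\alpha'^2+2r^2h^2\xi'^2+h^2w(\alpha-2\xi)^2\big\}\dd r .
\end{equation}
Its only negative contribution comes from the core $\{w<0\}$.

\begin{proposition}\label{p:low}
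If \eqref{thr} holds, then $Q$ is negative definite on a space of dimension $k+1$ of such pairs $(\alpha,\xi)$. For $\mu=\infty$ this is true for every $k$.
\end{proposition}

\begin{proof}
Let $\bar r=\sqrt3(1-2^{-1/2})$ be the zero of $\bar w$. By Proposition~\ref{p:bar}, the first zero $r_0$ of $w$ is larger than $\bar r$. For $0<\varepsilon<r_0-\bar r$, let $\psi_\varepsilon$ equal $1$ on $[0,r_0-\varepsilon]$ and $0$ on $[r_0,\infty)$, and be affine in between. Given a Lipschitz function $\zeta$ on $[0,\bar r]$, set
\[
 \alpha=\zeta(\bar r)\psi_\varepsilon,\qquad
 \xi=\tfrac12\big(\zeta(\bar r)-\zeta\big)\ \text{ on }[0,\bar r],\qquad \xi=0\ \text{ on }[\bar r,\infty).
\]
Then $\alpha-2\xi$ equals $\zeta$ on $[0,\bar r]$ and is supported in $[0,r_0]$, where $w\leq0$. Since $w(r_0)=0$, we have $\int w^2\alpha'^2=O(\varepsilon)\zeta(\bar r)^2$. The barriers now give
\[
 2Q[\alpha,\xi]\leq\ell[\zeta]+O(\varepsilon)\zeta(\bar r)^2,\qquad
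 \ell[\zeta]:=\int_0^{\bar r}\big\{r^2\zeta'^2+2g^2\bar w\,\zeta^2\big\}\dd r .
\]
For $\mu=\infty$ we have $h=1$, so this holds with the function $g$ of any finite $\mu$. It suffices to find $k+1$ negative directions of the explicit form $\ell$ and then to take $\varepsilon$ small.

Substitute $r=(\sqrt{10}/\mu)\sinh y$, so that $g=\tanh y$, and let $y_0$ correspond to $\bar r$. With $p=\sinh y\,(\cosh y)^{-1/2}$,
\[
 \ell[\zeta]=\frac{\sqrt{10}}\mu\int_0^{y_0}p^2\big(\zeta_y^2+2\bar w\zeta^2\big)\dd y .
\]
We have
\[
 \frac{p_y}p=\coth y-\frac12\tanh y\geq\frac12,\qquad
 \frac{p_{yy}}p=\frac14-\frac3{4\cosh^2y}\leq\frac14 .
\]
Thus, with $V=p\zeta$ and $\bar m=1+\bar w$,
\begin{equation}\label{robin}
 \frac\mu{\sqrt{10}}\,\ell[\zeta]\leq\int_0^{y_0}\big\{V_y^2+(2\bar m-\omega^2)V^2\big\}\dd y-\frac12V(y_0)^2 .
\end{equation}
The right side is the form of a regular Sturm--Liouville problem with $V(0)=0$ and $V_y(y_0)=\frac12V(y_0)$. Its eigenfunctions give Lipschitz functions $\zeta=V/p$.

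Let $V$ solve $V_{yy}+(\omega^2-2\bar m)V=0$ with $V(0)=0$. Define the Pr\"ufer angle by $\tan\Theta=\omega V/V_y$ and $\Theta(0)=0$. Then
\[
 \Theta_y=\omega-\frac{2\bar m}\omega\sin^2\Theta .
\]
By Sturm's theorem, the form in \eqref{robin} has at least $k+1$ negative eigenvalues if $\Theta(y_0)>k\pi+\arctan\sqrt7$. Since $\dd y\leq\dd r/r$ and $\int_0^{\bar r}\bar m\dd r/r=\frac52-\sqrt2$,
\[
 \Theta(y_0)\geq\omega y_0-\frac2\omega\Big(\frac52-\sqrt2\Big),\qquad
 y_0\geq\log\frac{2\mu\bar r}{\sqrt{10}}>\log(0.3208\,\mu).
\]
Under \eqref{thr} we get $\omega y_0>k\pi+\omega\log8.66>k\pi+2.855$. On the other hand,
\[
 \arctan\sqrt7+\frac2\omega\Big(\frac52-\sqrt2\Big)<1.210+1.642=2.852 .\qedhere
\]
\end{proof}

For the opposite inequality we impose vanishing conditions at finitely many points, as in \cite[Proposition~3.2]{dPLMWY}.

\begin{proposition}\label{p:up}
There is a constant $C$ such that $\ind(\mu)\leq\frac\omega\pi\log\mu+C$ for $25\leq\mu<\infty$.
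\end{proposition}

\begin{proof}
All constants below are independent of $\mu$. At the cost of one dimension we keep $\vartheta$ fixed. By density, it is then enough to consider the variations $(w+i\varepsilon\nu,h+i\varepsilon\eta)$ with real $\nu,\eta\in C_c^\infty(0,\infty)$. The coefficient of $\varepsilon^2$ in the energy is
\[
 \widetilde Q=\int_0^\infty\Big\{\nu'^2+2r^2\eta'^2+\Big(h^2-\frac{1-w^2}{r^2}\Big)\nu^2-4h\nu\eta+(m^2-2q)\eta^2\Big\}\dd r .
\]
Suppose that $w\neq0$ on a closed interval and that $\nu,\eta$ vanish at its ends. Put $\nu=\alpha w$ and $\eta=\xi h$ there. By \eqref{prof}, integration by parts turns the contribution of this interval into the corresponding part of \eqref{Q}.

We next locate the core. Testing with $(1-2e^{-r},1)$ shows that $E_*\leq C$. On $(1,\infty)$ we have $z''\geq(g^2-\frac14)z>0$, so $z$ decreases there. Since $\int_1^\infty g^2z^2\leq E_*$, there is $R>1$, independent of $\mu$, such that $w>0$ on $[R,\infty)$.

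Put $r_1=1/(2\mu)$, and require $\nu$ and $\eta$ to vanish at $r_1$, $\frac14$ and $R$. We treat the four resulting intervals in turn.

On $(R,\infty)$ the form is nonnegative by \eqref{Q}.

On $(\frac14,R)$ the zeroth-order coefficients are uniformly bounded, because $h\geq g$ gives $q\leq5$. By the Poincar\'e inequality, the form is nonnegative once $\nu$ and $\eta$ vanish on a fixed, sufficiently fine grid.

On $(0,\frac14)$ we have $w<0$ and $w^2\geq\bar w(\frac14)^2>\frac15$. For $\zeta=\alpha-2\xi$, the Cauchy--Schwarz inequality gives
\[
 \zeta'^2\leq\Big(\frac1{w^2}+\frac2{r^2h^2}\Big)\big(w^2\alpha'^2+2r^2h^2\xi'^2\big).
\]
Hence twice the integrand of \eqref{Q} is at least
\begin{equation}\label{core}
 \frac{r^2h^2}{1+3r^2}\,\zeta'^2-2h^2\zeta^2 .
\end{equation}

On $(0,r_1)$ put $Z=h\zeta$. There $q\leq\frac18$ and $z^2/2\geq2-2m\geq2-5r_1$. By \eqref{prof} and \eqref{hardy},
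\[
 \int_0^{r_1}r^2h^2\zeta'^2=\int_0^{r_1}\Big\{r^2Z'^2+\Big(\frac{z^2}2-q\Big)Z^2\Big\}
 \geq\Big(2+\frac18-5r_1\Big)\int_0^{r_1}Z^2 .
\]
As $r_1\leq\frac1{50}$, the last factor exceeds $2(1+3r_1^2)$. So \eqref{core} has nonnegative integral over $(0,r_1)$.

On $(r_1,\frac14)$, the expression \eqref{core} is at least $r^2G\zeta'^2-2\zeta^2$, where $G=g^2/(1+3r^2)$. Let $f$ be a nonzero solution of $(r^2Gf')'+2f=0$, and put $\Pi=G\dot f$. Then
\[
 \dot f=\Pi/G,\qquad \dot\Pi=-\Pi-2f .
\]
The angle defined by $\tan\Theta=\omega f/(\Pi+f/2)$ satisfies $\dot\Theta=\omega+O(G^{-1}-1)$. Moreover,
\[
 \int_{r_1}^{1/4}(G^{-1}-1)\frac{\dd r}r=\int_{r_1}^{1/4}\Big(3r^2+\frac{10}{\mu^2r^2}+\frac{30}{\mu^2}\Big)\frac{\dd r}r\leq C .
\]
So $f$ has at most $\frac\omega\pi\log\mu+C$ zeros in this interval. We require $\zeta$ to vanish at each of them. Between consecutive points $f$ has one sign, so the form is nonnegative by Jacobi's criterion.

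Altogether, $\widetilde Q\geq0$ under at most $\frac\omega\pi\log\mu+C$ linear conditions. This bounds the index.
\end{proof}

We turn to the nonlinear problem. A map is called odd if it intertwines $\sigma$ with the antipodal map. The genus $\gamma(S)$ of a compact $\sigma$-invariant set $S$ is the least $n$ for which there is a continuous odd map $S\to\mathbb S^{n-1}$. The genus is subadditive and does not decrease under continuous equivariant maps. A continuous odd image of $\mathbb S^{j-1}$ without fixed points has genus at least $j$. See \cite[Chapter~7]{Rab} for these facts.

Let $\mathcal K_c$ be the set of critical points at level $c$. By Lemma~\ref{l:ps}, $\|E'\|$ is bounded away from zero at energies near $c$ outside any uniform neighborhood of $\mathcal K_c$. The quantitative deformation lemma \cite[Lemmas~2.3 and~3.1]{Willem} therefore gives the following statement.

\smallskip
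\noindent(D) \emph{Let $N$ be the open $\delta$-neighborhood of $\mathcal K_c$. For all small $\varepsilon>0$ there is a continuous equivariant map of $X$ which sends $\{E\leq c+\varepsilon\}\setminus N$ into $\{E\leq c-\varepsilon\}$ and fixes $\{E<c-2\varepsilon\}$ pointwise.}

\begin{proposition}\label{p:clark}
Assume that there is a continuous odd map $\mathbb S^{j-1}\to\{E<E_*\}$. Assume also that, for each $c<E_*$, the set $\mathcal K_c$ is the union of two sets which are exchanged by $\sigma$ and lie at positive distance from each other. Then $E$ has critical values
\[
 0=c_1<c_2<\dots<c_j<E_* .
\]
\end{proposition}

\begin{proof}
The set $\{E<E_*\}$ contains no fixed point of $\sigma$. For $n\leq j$ let $c_n$ be the infimum of $\max_SE$ over compact invariant sets $S\subset\{E<E_*\}$ with $\gamma(S)\geq n$. By the first assumption, $c_1\leq\dots\leq c_j<E_*$. A pair of vacua shows that $c_1=0$. Each $c_n$ is a critical value, since otherwise (D) with $N=\emptyset$ would lower it.

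Suppose that $c_n=c_{n+1}=c$. By the second assumption, for small $\delta$ the set $\overline N$ has a continuous odd map to $\{\pm1\}$. Choose $S$ with $\gamma(S)\geq n+1$ and $\max_SE\leq c+\varepsilon$. Then $\gamma(S\setminus N)\geq n$. By (D), this set is mapped into $\{E\leq c-\varepsilon\}$, which contradicts the definition of $c_n$.
\end{proof}

\subsection{Finite Higgs mass}\label{ss:fin}
Suppose that $\ind(\mu)\geq k+1$. Take a space of odd directions of dimension $k+1$ on which the Hessian is negative definite. A small sphere in this space, centered at $u_*$, verifies the first assumption of Proposition~\ref{p:clark} with $j=k+1$.

For the second assumption, split $\mathcal K_c$ according to the sign of $\mathfrak a$. By Lemma~\ref{l:crit}, the two parts are closed, disjoint and exchanged by $\sigma$. They are invariant under $\tau^2$ and compact modulo $\tau^2$, so their distance is positive. We obtain $k$ distinct critical values in $(0,E_*)$. By Lemma~\ref{l:crit}, each carries a mirror pair of bisphalerons.

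\medskip
\textit{The barrier.}
Let $B$ be the infimum of $\max E$ over the continuous paths in $X$ from the vacuum $\vartheta=0$ to the vacuum $\vartheta=2\pi$. All these paths are homotopic, and one of them is Manton's loop \cite{Manton83}:
\[
 \chi=1+\lambda z,\qquad \phi=1+\lambda(1-h),\qquad \lambda=\tfrac12(e^{i\vartheta}-1),\quad 0\leq\vartheta\leq2\pi .
\]
It passes through $u_*$ at $\vartheta=\pi$. With $s=\sin^2(\vartheta/2)$ we have
\begin{gather*}
 |\chi'|^2=sw'^2,\quad |\phi'|^2=sh'^2,\quad 1-|\chi|^2=s(1-w^2),\quad 1-|\phi|^2=s(1-h^2),\\
 |\chi\bar\phi-\phi|^2=s^2z^2h^2+s(1-s)\big(zh-m(1-h)\big)^2\leq sz^2h^2+s(1-s)m^2(1-h)^2 .
\end{gather*}
For $\mu\geq4$, Proposition~\ref{p:bar} gives
\[
 m^2(1-h)^2\leq\tfrac{16}3r^2(1-h^2)^2\leq\tfrac12\mu^2r^2(1-h^2)^2 .
\]
Adding the terms, we find $E\leq sE_*$ along the loop.

Assume now that $\ind(\mu)\geq2$. Let $Y$ be a plane on which the Hessian is negative definite, and write nearby points as $u_*+y+v$ with $y\in Y$ and $v\perp Y$. Choose first $\delta_1$ and then $\delta_2$ small. Then $E$ is concave in $y$ for $\|y\|\leq\delta_1$, $\|v\|\leq\delta_2$, and $E<E_*$ on
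\[
 \Sigma=\{\|y\|=\delta_1,\ \|v\|\leq\delta_2\}.
\]
The set $\Sigma$ is path connected because $\dim Y=2$. Take two points of the loop close to $u_*$, one on each side. By concavity, each can be joined to $\Sigma$ by a segment parallel to $Y$ along which $E$ does not increase. Joining the ends of the two segments inside $\Sigma$ produces a path with $\max E<E_*$. Thus $B<E_*$.

If $E(u_n)\to0$, then $E'(u_n)\to0$, because $E=\|T\|_2^2$. By Lemma~\ref{l:ps}, $u_n$ then approaches the discrete set of vacua. Hence $B>0$. It follows from (D) that $B$ is a critical value, and Lemma~\ref{l:crit} shows that it is the energy of a bisphaleron.

\subsection{Infinite Higgs mass}\label{ss:inf}
Let $\mu=\infty$ and let $j$ be arbitrary. Proposition~\ref{p:low} provides a $j$-dimensional space of bounded pairs $(\alpha,\xi)$ on which $Q$ is negative definite. By \eqref{exact}, the odd map $(\alpha,\xi)\mapsto(we^{i\alpha},e^{i\xi})$ sends a small sphere of this space into $\{E<E_*\}$.

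Suppose that there are only finitely many critical points below $E_*$, modulo $\tau$. Then they form a uniformly discrete set on which $\sigma$ has no fixed point. Choosing one point from each $\sigma$-orbit verifies the second assumption of Proposition~\ref{p:clark}. We obtain $j$ distinct critical values below $E_*$ for every $j$, which is a contradiction.

So there are infinitely many such points, and all except the vacuum are bisphalerons. They are gauge inequivalent. Indeed, the gauge invariant field $\bar\Phi D\Phi$ determines $\theta'$ and $\chi e^{-2i\theta}$, and hence determines the point of $X$ modulo $\tau$.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:index}]
For $\mu<\infty$, the form $Q$ is one half of the Hessian on the tangent vectors to the family \eqref{exact}. Proposition~\ref{p:low} therefore gives $\ind(\mu)\geq k+1$ under \eqref{thr}. In particular $\ind(\mu)\geq\frac\omega\pi\log\mu-C$ for large $\mu$. Together with Proposition~\ref{p:up}, this proves Theorem~\ref{t:index}.

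Parts (i) and (ii) of Theorem~\ref{t:main} follow from Section~\ref{ss:fin}, since $27e^{2\pi/\sqrt7}<300$. Part (iii) was proved in Section~\ref{ss:inf}.
\end{proof}

\end{document}
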